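\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ug}{\mathrm U}
\newcommand{\Gr}{\mathcal G}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Green currents and Poincar\'e series for algebraic cycles on non-compact Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Funke and Hofmann attached to the special cycles of codimension $q$ for $\Ug(p,q)$ a Green form which is both a singular theta lift and the constant term of a Poincar\'e series of Laplace eigenforms. Cai, Tian and Yin recently constructed such Poincar\'e series in higher rank, on compact Shimura varieties. We construct the Green form for every algebraic cycle on every Shimura variety, compact or not. Its curvature is a square integrable harmonic form. For the Kudla--Millson cycles of any genus on $\Ug(p,q)$ we express it through the Kudla--Millson theta series.
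\end{abstract}

\tableofcontents

\section{Introduction}

To use a cycle on a Shimura variety in arithmetic intersection theory, one has to choose a Green current for it. For special divisors there are two standard choices. Kudla's Green function \cite{K97} depends on an auxiliary parameter and is adapted to derivatives of Eisenstein series. The automorphic Green function has no parameter, and its curvature is harmonic. Bruinier \cite{Br02} obtained it from Borcherds' singular theta lift \cite{Bo98}, and Oda and Tsuzuki \cite{OT03} obtained it as the constant term of a Poincar\'e series.

Garcia and Sankaran \cite{GS} extended the first construction to special cycles of all codimensions. The second has been harder to extend. Oda and Tsuzuki \cite{OT09} treated certain symmetric pairs of relative rank one. For $\Ug(p-1,q)\subset\Ug(p,q)$, Funke and Hofmann \cite[Theorems 1.2, 1.3, 1.5]{FH} constructed the Green form as a singular theta lift, computed its curvature, and identified it with that of Oda and Tsuzuki. Their varieties need not be compact. However, their analytic continuation comes from $\mathrm{SL}_2$ and applies only to cycles defined by a single vector. Cai, Tian and Yin \cite{CTY} have now passed to arbitrary rank. They define the secondary spherical function as a Laplace transform of the heat kernel, and they continue the Poincar\'e series when the Shimura variety is compact.

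\bigskip

We remove the restriction on the cycle and the restriction on the variety together.

Let $\mathbf G$ be a simply connected semisimple group over $\Q$ whose symmetric space $\D$ is Hermitian. Let $\Gamma$ be an arithmetic subgroup and $X=\Gamma\backslash\D$. All our constructions commute with finite coverings, so we take $\Gamma$ neat. We give $\D$ a multiple of the Bergman metric. We write $\Delta\geq0$ for the Hodge Laplacian, $\Lambda$ for contraction with the K\"ahler form, and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. For an algebraic cycle $Z$ of codimension $r\geq 1$ on $X$ and $\Re\lambda\gg0$ we put, following the idea of \cite{CTY},
\begin{equation}\label{def}
\Gr_\lambda(Z)=4\pi\int_0^\infty e^{-\lambda t}\,\Lambda\, e^{-t\Delta}\delta_Z\,dt .
\end{equation}
If $Z$ is a Shimura subvariety, this is the Poincar\'e series of a secondary spherical function, see Section~\ref{sec:poincare}.

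\begin{theorem}\label{main}
There is a constant $\gamma>0$, depending only on $X$, such that the following holds for every algebraic cycle $Z$.
\begin{enumerate}
\item Every square integrable harmonic form $h$ of degree $2\dim Z$ is absolutely integrable over $Z$. Hence there is a unique square integrable harmonic form $\omega_Z$ with $\int_X\omega_Z\wedge h=\int_Zh$ for all such $h$.
\item The current $\Gr_\lambda(Z)-4\pi\lambda^{-1}\Lambda\omega_Z$ extends holomorphically to $\Re\lambda>-\gamma$, and
\[
(\Delta+\lambda)\,\Gr_\lambda(Z)=4\pi\Lambda\delta_Z .
\]
\item The constant term $\Gr(Z)$ of $\Gr_\lambda(Z)$ at $\lambda=0$ is a real, locally integrable $(r-1,r-1)$-form, smooth outside $Z$, and
\[
dd^c[\Gr(Z)]+\delta_Z=[\omega_Z].
\]
\end{enumerate}
\end{theorem}

Now let $V$ be a Hermitian space of signature $(p,q)$ over an imaginary quadratic field, let $L\subset V$ be a lattice, and take $\mathbf G=\mathrm{SU}(V)$. For $1\leq n\leq p$ and a positive definite Hermitian $n\times n$ matrix $T$, let $Z(T)$ be the Kudla--Millson cycle of codimension $nq$. Let $\theta_T(v)$ be the corresponding coefficient of the Kudla--Millson theta series of genus $n$.

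\begin{theorem}\label{theta}
\begin{enumerate}
\item For $n=1$, the family $\Gr_\lambda(Z(m))$ is the family $\Gr^B_s(m)$ of Funke and Hofmann, up to a change of parameter and a scalar factor depending on $s$.
\item For every $n$ there are explicit probability measures $\mu_{T,t}$ on the cone of positive definite Hermitian matrices such that, for $\Re\lambda>0$,
\[
\Gr_\lambda(Z(T))=4\pi\int_0^\infty e^{-\lambda t}\int\Lambda\theta_T(v)\,d\mu_{T,t}(v)\,dt .
\]
Moreover, $\omega_{Z(T)}=\lim_{t\to\infty}\int\theta_T(v)\,d\mu_{T,t}(v)$.
\end{enumerate}
\end{theorem}

For compact $X$, Theorem~\ref{main} follows from the spectral decomposition of $e^{-t\Delta}\delta_Z$. In general this form is not square integrable, already for a modular curve in a ball quotient of dimension three. We replace the spectral decomposition by the following estimate.

\begin{theorem}\label{key}
Let $Z\subset X$ be an irreducible algebraic subvariety. Let $\eta$ be a smooth compactly supported form of degree $2\dim Z$, put $u_t=e^{-t\Delta}\eta$, and let $u_\infty$ be the $L^2$-harmonic projection of $\eta$. Then, with $\gamma=\gamma(X)>0$,
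\[
\int_Z|u_t-u_\infty|=O(e^{-\gamma t}).
\]
Here the absolute value is taken after restriction to $Z$.
\end{theorem}

The proof has three steps. First, $u_t$ grows more slowly than any exponential in $t$ when it is measured in horospherical coordinates. Second, the contraction of $u_t$ with one particular vector field decays in the cusps. Third, this vector field is asymptotically tangent to every algebraic subvariety.

The norm in the first step is the one underlying Borel's forms of logarithmic growth \cite{B74}. The induction over parabolic subgroups is modelled on the theory of $N$-body Schr\"odinger operators \cite{Ag}. The second step is close in spirit to the weight estimates in the proofs of Zucker's conjecture \cite{Lo,SS}.

We do not continue $\Gr_\lambda(Z)$ beyond the half-plane $\Re\lambda>-\gamma$. Nor do we extend to $n>1$ the modularity of the difference of the two kinds of Green forms \cite[Theorem 1.4]{FH}.

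\section{The locally symmetric space}

Implied constants may depend on $Z$, $\eta$ and $\eps$. The exponents called $A$, $c$, $\delta$ and $\gamma$, with or without subscripts, do not.

\subsection{Siegel sets}

Put $G=\mathbf G(\R)$ and fix a minimal rational parabolic subgroup $P_0$. A rational parabolic subgroup $P\supset P_0$, possibly $G$ itself, has a rational Langlands decomposition $N_PM_PA_P$ with $A_P=\exp\fa_P$. Put $\fa=\fa_{P_0}$. We choose a base point $x_0\in\D$, with stabilizer $K$ and Cartan decomposition $\mathfrak g=\mathfrak k\oplus\fp$, such that $\fa\subset\fp$.

Let $\Sigma$ be the set of simple $\Q$-roots, and let $\Sigma^P$ consist of those which vanish on $\fa_P$. Let $\rho$ be half the sum of the positive roots, counted with multiplicity. We identify $\fa$ with its dual and denote orthogonal projection to $\fa_P$ by a subscript $P$. For $g\in P_0$, let $H=H(g)\in\fa$ be the logarithm of its $A_{P_0}$-component, and put $H^P=H-H_P$.

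Let $\Xi$ represent the finitely many orbits of $P_0(\Q)$ on $\mathbf G(\Q)/\Gamma$, and let $\Gamma_\xi\subset\mathbf G(\Q)$ be the stabilizer of $\xi\in\Xi$. We set
\begin{align*}
X_P&=P(\Q)\backslash\bigl(\D\times\mathbf G(\Q)/\Gamma\bigr),\\
\Sg_P&=\{(g,\xi)\in P_0\times\Xi:\ \alpha(H(g))\geq-c_0\text{ for all }\alpha\in\Sigma^P\}.
\end{align*}
Thus $X_G=X$. We write $\Sg=\Sg_G$ and usually omit $\xi$ from the notation.

A differential form on $X_P$ is a $K$-equivariant function of $g\in G$ with values in $W=\bigwedge\fp^*_\C$. For $Q\subset P$, its constant term $u_Q$ is its average over $(\Gamma_\xi\cap N_Q)\backslash N_Q$. This is an $N_Q$-invariant form on $X_Q$. We use the following standard facts, valid for $c_0$ large; see \cite[\S\S14--16]{B69} and \cite[I.2]{MW}.
\begin{itemize}
\item[(R1)] The map $\Sg_P\to X_P$ is onto. Modulo $\Gamma_\xi\cap P_0$, the element $ge^{-H(g)}$ lies in a fixed compact set.
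\item[(R2)] For $g,g'\in\Sg_P$ we have $|H(g)-H(g')|\leq A\,(1+d_{X_P}(g,g'))$.
\item[(R3)] Let $\Sigma^P=\Sigma^Q\sqcup\{\alpha\}$. For every $m$ there are finitely many $Y_i\in U(\mathfrak g)$ such that every smooth $N_P$-invariant form $u$ on $X_P$ satisfies
\[
|u-u_Q|(g)\leq e^{-m\alpha(H)}\sup_{n\in N_Q}\sum_i|Y_iu(ng)|\qquad(g\in\Sg_P).
\]
\end{itemize}
Statement (R2) holds for two reasons. The function $H$ is Lipschitz on $\D$. On an arithmetic orbit, each fundamental weight of $M_P$ takes its maximum at any point in the Siegel set, up to a bounded error.

\subsection{The heat operator}

Let $p_t(x,y)$ be the heat kernel on forms on $\D$. Since $\D$ has bounded geometry, the Gaussian bounds \cite{CGT} give, for every $A$,
\begin{equation}\label{gauss}
\int_{d(x,y)\geq R}|p_t(x,y)|\,e^{A\,d(x,y)}\,dy\ll e^{A't-cR^2/t}\qquad(t>0,\ R\geq0),
\end{equation}
where $A'$ depends on $A$. The derivatives of $p_t$ satisfy the same bound for $t\geq1$. Thus $e^{-t\Delta}$ acts on forms whose lift to $\D$ has at most exponential growth. It gives the unique solution of the heat equation in this class, and it commutes with taking constant terms.

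Since $G$ and $K$ have the same rank, the $L^2$-cohomology of $X$ is finite dimensional \cite{BC}. Hence the kernel of $\Delta$ on $L^2$ is finite dimensional, and the rest of the spectrum lies in $[\gamma_0,\infty)$ for some $\gamma_0>0$. Let $\eta$ be smooth with compact support and $u_t=e^{-t\Delta}\eta$. The Sobolev inequality gives, on $\Sg$ and uniformly in $t\geq0$,
\begin{equation}\label{sobolev}
|Yu_t|\ll_Y e^{A_0|H|}\quad(Y\in U(\mathfrak g)),\qquad |u_t-u_\infty|\ll e^{A_0|H|-\gamma_0t}.
\end{equation}

\subsection{The Laplace operator in a cusp}

The space $\fp\simeq\operatorname{Lie}(P_0)/\operatorname{Lie}(K\cap P_0)$ is the orthogonal sum of the positive root spaces and a space of weight zero. Accordingly $W=\bigoplus W_\nu$, where $W_\nu$ is dual to the multivectors of weight $\nu$. We write $u_\nu(g)$ for the components of a form at $g\in P_0$.

We define a second norm $|\cdot|_b$ on the tangent space at $g$ by stretching each root space $\alpha$ by the factor $e^{\alpha(H)}$. On forms,
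\[
|u|_b\asymp\max_\nu e^{-\nu(H)}|u_\nu|.
\]
When $ge^{-H}$ stays in a compact set, this is equivalent to the product metric in the horospherical coordinates $(ge^{-H}x_0,H)$.

For $\sigma\in\fa_P$, let $W(\sigma)$ be the sum of the $W_\nu$ with $(\rho-\nu)_P=\sigma$. It is stable under $K\cap P$. We regard an $N_P$-invariant form on $X_P$ as a $W$-valued function on $M_PA_P$. Let $\partial^2$ be the Euclidean Laplacian on $\fa_P$. Put $\Delta_P=|\rho_P|^2-\mathrm C_{M_P}$, where $\mathrm C_{M_P}$ is the Casimir element. This is an operator of Laplace type on the locally symmetric space of $M_P$.

\begin{lemma}\label{cusp}
On $N_P$-invariant forms,
\[
\Delta\bigl(e^{\rho(H_P)}f\bigr)=e^{\rho(H_P)}(\Delta_P-\partial^2)f .
\]
In particular, on such forms $\Delta$ commutes with every $(K\cap P)$-equivariant endomorphism of $W$. On square integrable $W(\sigma)$-valued sections we have $\Delta_P\geq|\sigma|^2$.
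\end{lemma}

\begin{proof}
By Kuga's lemma, $-\Delta$ is the Casimir element of $G$. The formula is its usual expression on $N_P$-invariant functions.

For the inequality, which is of Kostant--Parthasarathy type, we use Witten's deformation \cite{Wi}. The Hodge Laplacian for the measure $e^{2\sigma(H)}d\mathrm{vol}$ on $X_P$ is $\Delta-2\mathcal L$, where $\mathcal L$ is the Lie derivative along the gradient of $\sigma(H)$. It is non-negative. The gradient flow is right multiplication by $e^{t\sigma}$ on $P$. Hence $\mathcal L=\partial_\sigma-(\rho-\sigma,\sigma)$ on $W(\sigma)$-valued forms.

Write such a form as $e^{(\rho-\sigma)(H_P)}f$. Its weighted norm is the $L^2$-norm of $f$ for the product measure, and $\Delta-2\mathcal L$ acts on $f$ as
\[
\bigl(\Delta_P-\partial^2+2\partial_\sigma-|\sigma|^2\bigr)-2\partial_\sigma=\Delta_P-\partial^2-|\sigma|^2 .
\]
Apply non-negativity to $f=f_1(m)f_2(H_P/R)$, with $f_1$ and $f_2$ of compact support, and let $R\to\infty$.
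\end{proof}

\section{The heat flow near the boundary}

\subsection{A weighted estimate}

For $\kappa=\sum_{\alpha\in\Sigma}k_\alpha\alpha$, put $\kappa^+=\sum\max(k_\alpha,0)\alpha$ and $\kappa^-=\kappa^+-\kappa$. We use the same notation in $\fa_P$, with the basis $\{\alpha_P:\alpha\notin\Sigma^P\}$. Then $(\kappa^+)_P=(\kappa_P)^+$.

Fix a dominant $\beta\in\fa$, possibly zero. We set
\[
\mu_\nu=(\rho-\nu-\beta)^+,\qquad [u](g)=\max_\nu e^{(\mu_\nu-\rho)(H)}|u_\nu(g)|,\qquad \|u\|_P=\sup_{\Sg_P}\,[u].
\]
Let $\mathcal B_P(\sigma)$ be the space of measurable $N_P$-invariant $W(\sigma)$-valued forms on $X_P$ with $\|u\|_P<\infty$. For all $\nu$ occurring in $W(\sigma)$, the projection $(\mu_\nu)_P$ is the same vector $\mu=(\sigma-\beta_P)^+$. Put
\[
a_P(\sigma)=|\sigma-\mu|^2 .
\]

\begin{lemma}\label{obtuse}
We have $|\sigma|^2-|\mu|^2\geq a_P(\sigma)$. If $Q\subset P$ and $\sigma'\in\fa_Q$ projects to $\sigma$, then $a_Q(\sigma')\geq a_P(\sigma)$.
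\end{lemma}

\begin{proof}
Let $\kappa=\sigma-\beta_P$. Distinct basis vectors $\alpha_P$ have non-positive inner products, and $(\alpha_P,\beta_P)\geq0$. Hence
\[
(\mu,\sigma-\mu)=(\kappa^+,\beta_P)-(\kappa^+,\kappa^-)\geq0,
\]
which is the first claim. The second holds because $\sigma'-(\sigma'-\beta_Q)^+$ projects to $\sigma-\mu$.
\end{proof}

We need a cut-off to compare two parabolic subgroups. Let $\Sigma^P=\Sigma^Q\sqcup\{\alpha\}$. Let $\chi_\alpha$ be the characteristic function of the set of points of $X_Q$ which have no representative in $\Sg_Q\smallsetminus\Sg_P$. It is $N_Q$-invariant. Since $\Sg_P$ and $H$ are stable under left multiplication by $N_Q$, we have
\begin{equation}\label{cut}
\|\chi_\alpha u_Q\|_Q\leq\|u\|_P .
\end{equation}
By (R2) for $Q$, there is $c_1>0$ such that
\begin{equation}\label{ball}
\chi_\alpha=1\ \text{ on the ball of radius }c_1\alpha(H)-O(1)\text{ about any }g\in\Sg_P .
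\end{equation}

\begin{proposition}\label{weighted}
For every $\eps>0$, all $t\geq1$ and all $u\in\mathcal B_P(\sigma)$,
\[
\|e^{-t\Delta}u\|_P\ll e^{(\eps-a_P(\sigma))t}\,\|u\|_P .
\]
\end{proposition}

\begin{proof}
Write $a=a_P(\sigma)$. We use induction on the size of $\Sigma^P$. Let $\chi$ be the characteristic function of the image in $X_P$ of $\{g\in\Sg_P:|H^P|\leq R\}$.

\emph{Step 1.} For fixed $R$ we claim that, in operator norm,
\begin{equation}\label{core}
\|\chi e^{-t\Delta}\chi\|\ll e^{-at}\qquad(t\geq1).
\end{equation}
By (R2), $H^P$ is bounded on all representatives of the support of $\chi$. There $[u]$ is comparable to $e^{(\mu-\rho)(H_P)}|u|$. By Lemma~\ref{cusp}, the heat operator is the product of $e^{-t\Delta_P}$ and $e^{t\partial^2}$. On compact sets, the kernel of the first factor is $O(e^{-|\sigma|^2t})$. The second factor has a positive kernel and multiplies $e^{-\mu(H_P)}$ by $e^{|\mu|^2t}$. So Lemma~\ref{obtuse} gives \eqref{core}. For $P=P_0$ we have $\chi=1$, and the proposition follows in that case.

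\emph{Step 2.} Let $P\neq P_0$ and $\|u\|_P\leq1$. We claim that
\begin{equation}\label{far}
[e^{-t\Delta}u](g)\leq C_\eps e^{(\eps-a)t}+C(t)\,e^{-|H^P|}\qquad(g\in\Sg_P,\ t\geq1),
\end{equation}
with $C(t)$ locally bounded. Left translation by an element of $A_P$ commutes with $\Delta$ and rescales $[u]$ by a constant. We may therefore assume $H_P=0$. Choose $\alpha\in\Sigma^P$ with $\alpha(H)$ maximal, so that $\alpha(H)\geq c|H|-O(1)$, and define $Q$ as above.

By (R2), both $|u(y)|$ and $|u_Q(y)|$ are $O(e^{A(|H|+d(g,y))})$. The same holds with $g$ replaced by $ng$ for $n\in N_Q$. Hence \eqref{gauss} and (R3) show that, at $g$,
\[
e^{-t\Delta}u-e^{-t\Delta}u_Q=O_{t,m}(e^{-m|H|})\qquad\text{for every }m .
\]
By \eqref{gauss} and \eqref{ball}, the form $e^{-t\Delta}((1-\chi_\alpha)u_Q)$ satisfies the same bound at $g$. For large $m$, these two errors give the last term of \eqref{far}.

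It remains to consider $e^{-t\Delta}(\chi_\alpha u_Q)$. By \eqref{cut}, the form $\chi_\alpha u_Q$ is a sum of elements of norm at most one in the spaces $\mathcal B_Q(\sigma')$, where $\sigma'$ projects to $\sigma$. The induction hypothesis and Lemma~\ref{obtuse} give the first term of \eqref{far}.

\emph{Step 3.} By \eqref{far}, the operators $e^{-t\Delta}$ are bounded on $\mathcal B_P(\sigma)$, locally uniformly in $t\geq1$. Choose first $T$ and then $R$ so large that $U=e^{-T\Delta}$ and $U'=(1-\chi)U$ satisfy
\[
\|U'\|\leq b:=e^{(2\eps-a)T}.
\]
Expand $U^n=(U'+\chi U)^n$, and group the terms according to the first and the last occurrence of $\chi U$. This gives
\[
U^n=(U')^n+\sum_{i+j+k=n-1}(U')^i\,(\chi U^j\chi)\,U\,(U')^k .
\]
By \eqref{core} we get $\|U^n\|\ll n^2b^n$. Finally, write $t=nT+t'$ with $1\leq t'\leq T+1$. Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

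Now let $u_t=e^{-t\Delta}\eta$ with $\eta$ smooth and compactly supported. We apply the proposition with $P=G$ and $\beta=0$, and we use \eqref{gauss} for $t\leq1$. On $\Sg$, for all $t\geq 0$, we obtain
\begin{equation}\label{bounded}
|u_{t,\nu}|\ll e^{\eps t}e^{(\rho-(\rho-\nu)^+)(H)},\qquad\text{and in particular}\quad |u_t|_b\ll e^{\eps t}.
\end{equation}

\subsection{A direction of decay}

For $\alpha\in\Sigma$, let $P_\alpha$ be the maximal parabolic subgroup with $\Sigma^{P_\alpha}=\Sigma\smallsetminus\{\alpha\}$. Let $\beta_\alpha$ be the highest root of the $\Q$-simple factor of $\mathbf G$ to which $\alpha$ belongs.

\begin{proposition}\label{decay}
Let $w\in\fp$ be tangent to this factor and fixed by $K\cap P_\alpha$. For every $c>0$ there is $\delta>0$ such that, for all $\eps>0$ and $t\geq0$,
\[
|\iota_wu_t(g)|_b\ll e^{\eps t+\beta_\alpha(H)-\delta|H|}\qquad\text{for all $g\in\Sg$ with }\alpha(H)\geq c|H| .
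\]
\end{proposition}

\begin{proof}
Take $P=P_\alpha$ and $\beta=\beta_\alpha$. By \eqref{sobolev} and (R3), we may replace $\iota_wu_t$ by $v_t=\iota_w(u_t)_P$. By Lemma~\ref{cusp}, $v_t$ solves the heat equation on $X_P$.

The component $v_{t,\nu}$ is a linear function of the components of $(u_t)_P$ of weights $\nu+\nu'$, where $\nu'$ is a weight occurring in $w$. Each $\beta-\nu'$ is a non-negative combination of simple roots. So \eqref{bounded} gives, for the norms attached to $\beta$,
\begin{equation}\label{v}
\sup_{\Sg}\,[v_t]\ll e^{\eps t},\qquad \|\chi_\alpha v_t\|_P\ll e^{\eps t}.
\end{equation}
Note also that $|v_t|_b\ll e^{\beta(H)}[v_t]$ on $\Sg$. We treat each $W(\sigma)$-component of $v_t$ separately. Write $\sigma=k\alpha_P$ and $\beta_P=l\alpha_P$, where $l\geq1$.

Suppose $k=0$. Then $\mu_\nu-(\rho-\nu-\beta)$ contains $\alpha$ with coefficient $l$. So \eqref{v} already bounds the $b$-norm of this component by $O(e^{\eps t+\beta(H)-\alpha(H)})$.

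Suppose $k\neq0$. Then $a=a_P(\sigma)=\min(k,l)^2|\alpha_P|^2$ is positive. Put $t_1=c_2|H|$ with $c_2>0$ small. We may assume $t_1\geq1$. If $t\leq t_1$, the claim follows from \eqref{gauss}, because $g$ has distance at least $|H|/A-O(1)$ from the support of $\eta$. If $t>t_1$, write
\[
v_t=e^{-t_1\Delta}(\chi_\alpha v_{t-t_1})+e^{-t_1\Delta}\bigl((1-\chi_\alpha)v_{t-t_1}\bigr).
\]
By \eqref{gauss}, \eqref{sobolev} and \eqref{ball}, the second term is $O(e^{(A-c_3/c_2)|H|})$ at $g$, where $A$ and $c_3>0$ do not depend on $c_2\leq1$. This is negligible when $c_2$ is small. By Proposition~\ref{weighted} and \eqref{v}, the $W(\sigma)$-component of the first term has $\|\cdot\|_P$-norm $O(e^{\eps t-ac_2|H|/2})$.
\end{proof}

\section{Algebraic cycles near the boundary}

\subsection{Boundary components}

We recall some structure theory from \cite[Chapter III, \S\S2--4]{AMRT}. In each isotropic $\Q$-simple factor, the simple roots are $e_1-e_2,\dots,e_{l-1}-e_l$ together with $e_l$ or $2e_l$. The highest root is $2e_1$.

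A standard rational boundary component $F$ corresponds to a non-empty set $S\subset\Sigma$ with at most one root in each factor. Its normalizer is $P=\bigcap_{\alpha\in S}P_\alpha$. Let $\fu$ be the centre of $\operatorname{Lie}N_P$. If $S$ contains the $j$-th simple root of a factor, then the roots of that factor in $\fu$ are the $e_i+e_{i'}$ with $i,i'\leq j$. The coordinates $e_{j+1},\dots,e_l$, together with all coordinates of the factors not meeting $S$, will be called the \emph{coordinates of $F$}. The projection $\D\to F$ maps $\Sg_P$ into a Siegel set for $F$, with these coordinates as heights.

There are an open convex cone $\mathcal C\subset\fu$, containing no line, and a $P$-equivariant map $\Phi:\D\to\mathcal C$ with the following property. For $N\in\overline{\mathcal C}$, the element $\exp(iN)$ maps $\D$ into itself, preserves the projection to $F$, and satisfies
\[
\Phi(\exp(iN)x)=\Phi(x)+N .
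\]
We have $\Phi(x_0)=\sum_{\alpha\in S}E_\alpha$, where $E_\alpha$ lies in the factor of $\alpha$, is fixed by $K\cap P_\alpha$, and has a non-zero component in the highest root space. Let $w_\alpha$ be the image of $E_\alpha$ in $\fp=\mathfrak g/\mathfrak k$, and put $w_S=\sum_{\alpha\in S}w_\alpha$.

\begin{lemma}\label{tangent}
There are $c,\delta>0$ with the following property. Let $Z\subset X$ be an irreducible subvariety. Outside a compact subset of $X$, every smooth point of $Z$ has a representative $g\in\Sg$ and a set $S$ as above such that:
\begin{enumerate}
\item $\alpha(H)\geq c|H|$ for all $\alpha\in S$;
\item $\max_{\alpha\in\Sigma}\beta_\alpha(H)$ is attained at some $\alpha\in S$;
\item the tangent space of $Z$ at $g$ contains a vector $w_S+O(e^{-\delta|H|})$, where the error is measured in the invariant metric.
\end{enumerate}
\end{lemma}

\begin{proof}
Resolve the singularities of $Z$, compactify with a normal crossing divisor, and cover the result by finitely many polydiscs. On each of them, the map to $X$ lifts to a holomorphic map $f(z,z^*)$ to $\D$. Here the $z_j=x_j+iy_j$, for $1\leq j\leq n$, lie in the upper half-plane, and $z^*$ lies in a polydisc. The logarithms $N_j$ of the monodromies are commuting rational nilpotent elements. By the nilpotent orbit theorem \cite{Sch},
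\begin{equation}\label{orbit}
f(z,z^*)=\exp\Bigl(\sum z_jN_j\Bigr)\,\Psi(e^{2\pi iz},z^*),
\end{equation}
where $\Psi$ is a holomorphic map from the whole polydisc to the compact dual. The map to $X$ extends across divisors with trivial monodromy, so we may assume that all $N_j\neq0$.

We restrict $x_j$ and $z^*$ to compact sets, suppress $z^*$, and assume $y_1\geq\dots\geq y_n\geq y_{n+1}:=2$. By the Schwarz lemma,
\begin{equation}\label{schwarz}
d(f(z),x_0)\leq A_1\log y_1+O(1).
\end{equation}
So we may assume that $y_1$ is large. Let $A$ be a large constant, to be chosen in terms of exponents which do not depend on it. Let $k$ be the least index with $y_{k+1}\leq y':=y_k^{1/A}$. Then $\log y_k\geq A^{-n}\log y_1$.

By \cite[Chapter III, \S\S4, 7]{AMRT}, there is a rational boundary component $F$ such that $N_1,\dots,N_k\in\overline{\mathcal C}$ and $N_1+\dots+N_k\in\mathcal C$. Translating by a fixed element of $\mathbf G(\Q)$, we may assume that $F$ is standard and that our point is represented by $(x,\xi)$, with $x=f(z)$ and $\xi\in\Xi$.

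\emph{The tangent vector.} Define $z'$ by replacing $y_1,\dots,y_k$ by $y'$, and put
\[
x'=f(z'),\qquad x''=\exp\Bigl(i\sum_{j\leq k}(y_j-y')N_j\Bigr)x',\qquad N(y)=\sum_{j\leq k}y_jN_j .
\]
Call a quantity negligible if it is $O(y_1^{-m})$ for every $m$. For example, $e^{-2\pi y'}$ is negligible. Write $x=px_0$ with $p\in P$. By \eqref{schwarz}, the elements $p^{\pm1}$ have polynomial size in $y_1$, and so does $\exp(\sum z_jN_j)$. Hence \eqref{orbit} has two consequences. The distance $d(x,x'')$ is negligible. In the frame at $p$, the tangent vector $\sum_{j\leq k}y_j\,\partial f/\partial x_j$ differs negligibly from the image of $\Ad(p^{-1})N(y)$ in $\fp$.

Order $\fu$ by the cone $\overline{\mathcal C}$. Since $\Phi(x'')\geq\frac12y_k(N_1+\dots+N_k)$, every $Y\in\fu$ satisfies $\pm Y\leq O(|Y|/y_k)\,\Phi(x'')$. Now $\Ad(p^{-1})\Phi(x'')$ differs negligibly from $\Phi(x_0)$, and order intervals are bounded. Therefore
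\begin{equation}\label{short}
|\Ad(p^{-1})Y|\ll|Y|/y_k\qquad(Y\in\fu).
\end{equation}
By \eqref{schwarz} at $z'$, the vector
\[
\Phi(x'')-N(y)=\Phi(x')-y'(N_1+\dots+N_k)
\]
has size $O((y')^{A_2})$. For $A\geq2A_2$, we conclude from \eqref{short} that
\[
\Ad(p^{-1})N(y)=\Phi(x_0)+O(y_k^{-1/2}).
\]
Thus $Z$ has a tangent vector $w_S+O(y_k^{-1/2})$ at $p$.

\emph{The representative.} Move $(x,\xi)$ by an element of $P(\Q)$ to a point represented by $(g,\xi')\in\Sg_P$, with $ge^{-H}$ bounded. The frame changes by an element of $K\cap P$, which fixes $w_S$.

The element of $P(\Q)$ carries the lattice $\log(\Gamma_\xi\cap\exp\fu)$ to the corresponding lattice for $\xi'$. By \eqref{short}, the latter has a basis whose images under $\Ad(g^{-1})$ have length $O(1/y_k)$. Suppose that $S$ contains the $j$-th simple root of a factor. The root space of $2e_j$ is a rational quotient of the $P_0$-module $\fu$. Some basis vector has a non-zero image in it, and this image lies in a fixed lattice. Hence
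\[
2e_j(H)\geq\log y_k-O(1).
\]
On the other hand, $x''$ and $x'$ have the same projection to $F$. So \eqref{schwarz} at $z'$ and (R2) for $F$ show that
\[
|e_i(H)|\leq A_3\log y'+O(1)\quad\text{for every coordinate $e_i$ of $F$.}
\]
For large $A$ it follows that $\alpha(H)\geq\frac14\log y_k$ for $\alpha\in S$, so that $g\in\Sg$. It also follows that (2) holds. Finally, (R2) and \eqref{schwarz} bound $|H|$ by a fixed multiple of $\log y_1\leq A^n\log y_k$. This gives (1) and (3).
\end{proof}

\subsection{Proof of Theorem~\ref{key}}

Let $g$ and $S$ be as in Lemma~\ref{tangent}, let $w'$ be the tangent vector in (3), and put $B=\max_\alpha e^{\beta_\alpha(H)}$. On tangent vectors, $|\cdot|_b\ll B|\cdot|$. By (2) and the non-vanishing of the highest root components, $|w_S|_b\gg B$. Hence, for large $|H|$,
\[
|w'|_b\gg B,\qquad |w'-w_S|_b\ll Be^{-\delta|H|}.
\]
We apply Proposition~\ref{decay} to each $w_\alpha$ and \eqref{bounded} to $w'-w_S$. After decreasing $\delta$, we get $|\iota_{w'}u_t|_b\ll Be^{\eps t-\delta|H|}$. The restriction of $u_t$ to $Z$ has top degree, so its norm is the norm of its contraction with any unit tangent vector. Therefore
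\begin{equation}\label{pointwise}
\bigl|\,u_t|_Z\bigr|_b\ll e^{\eps t-\delta|H|}.
\end{equation}

For an integer $R$, let $Z_R$ be the set of points of $Z$ which have such a representative with $R\leq|H|<R+1$. The restriction of $\D\to X$ to a semi-algebraic Siegel set is definable in $\R_{\mathrm{an},\exp}$ \cite{KUY}. So the preimage of $Z$ in the Siegel set is definable in horospherical coordinates. By uniform finiteness and the Cauchy--Crofton formula, its part with $|H|<R+1$ has $b$-volume $O(R^{2\dim Z})$. Now \eqref{pointwise} and \eqref{sobolev} give, with some $A>0$,
\begin{equation}\label{two}
\int_{Z_R}|u_t|\ll e^{\eps t-3\delta R/4},\qquad \int_{Z_R}|u_t-u_\infty|\ll e^{AR-\gamma_0t}.
\end{equation}

Put $\gamma=\delta\gamma_0/(4A+4\delta)$ and $t_R=(A+\delta)R/\gamma_0$, so that $\gamma t_R=\delta R/4$. Take $\eps=\gamma$. Both bounds in \eqref{two} at $t=t_R$ together show that $\int_{Z_R}|u_\infty|\ll e^{-\delta R/2}$. We now use the first bound for $t\leq t_R$ and the second for $t\geq t_R$, and obtain
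\[
\int_{Z_R}|u_t-u_\infty|\ll e^{-\delta R/4-\gamma t}\qquad(t\geq0).
\]
We sum over $R$ and apply \eqref{sobolev} on the remaining relatively compact part of $Z$. This proves the theorem. It also shows that
\begin{equation}\label{integrable}
\int_Z|u_\infty|<\infty .
\end{equation}

\section{The current equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $Z$ is irreducible. The space of $L^2$-harmonic forms is finite dimensional, and compactly supported forms are dense in $L^2$. So every $L^2$-harmonic form equals $u_\infty$ for some $\eta$, and (1) follows from \eqref{integrable}. The form $\omega_Z$ is real, closed and of type $(r,r)$.

By the Schwarz lemma, $Z$ has finite volume. A ball of radius $R$ about $x_0$ maps to $X$ with multiplicity $O(e^{AR})$, so the preimage of $Z$ in $\D$ has at most exponential volume growth. Hence $\delta_t=e^{-t\Delta}\delta_Z$ is a smooth, real, closed $(r,r)$-form for $t>0$, and $\delta_t\to\delta_Z$ as $t\to0$. Since the heat kernel is symmetric,
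\[
\int_X\delta_t\wedge\eta=\int_Zu_t,\qquad\text{while}\qquad\int_X\omega_Z\wedge\eta=\int_X\omega_Z\wedge u_\infty=\int_Zu_\infty .
\]
By Theorem~\ref{key} and the Banach--Steinhaus theorem, the currents $e^{\gamma t}(\delta_t-\omega_Z)$ form a bounded set. Therefore
\[
\Gr_\lambda(Z)-\frac{4\pi}{\lambda}\Lambda\omega_Z=4\pi\int_0^\infty e^{-\lambda t}\Lambda(\delta_t-\omega_Z)\,dt
\]
is holomorphic for $\Re\lambda>-\gamma$. As $\Lambda$ commutes with $\Delta$, integration by parts gives the equation in (2).

For a closed form $\phi$ of type $(r,r)$, the K\"ahler identities give $\Delta\phi=-4\pi\,dd^c\Lambda\phi$. Hence
\[
dd^c\Gr(Z)=-\int_0^\infty\Delta(\delta_t-\omega_Z)\,dt=\int_0^\infty\partial_t\delta_t\,dt=\omega_Z-\delta_Z .
\]
Finally, $\Delta\Gr(Z)=4\pi\Lambda(\delta_Z-\omega_Z)$ has measures as coefficients and is smooth outside $Z$. By elliptic regularity, $\Gr(Z)$ is locally integrable and smooth outside $Z$.
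\end{proof}

\section{Poincar\'e series}\label{sec:poincare}

Let $Z$ be the Shimura subvariety attached to a subdomain $\D'\subset\D$ with stabilizer $\Gamma'$ in $\Gamma$. Define $\phi_\lambda(\D')$ on $\D$ by \eqref{def}, with $\delta_{\D'}$ in place of $\delta_Z$. For $\Re\lambda\gg0$, the bound \eqref{gauss} allows us to interchange summation and integration:
\[
\Gr_\lambda(Z)=\sum_{g\in\Gamma'\backslash\Gamma}g^*\phi_\lambda(\D').
\]
Theorem~\ref{main} thus continues this Poincar\'e series past the harmonic point $\lambda=0$, with at most a simple pole there.

We now take $\mathbf G=\mathrm{SU}(V)$, so that $\D$ is the space of negative $q$-planes $z$. For $x\in V^n$ with $(x,x)>0$, put $\D(x)=\{z:z\perp x\}$. Fix a coset $h+L^n$ which is stable under $\Gamma$. The cycle $Z(T)$ is the cycle whose preimage in $\D$ is $\sum\D(x)$, summed over $x\in h+L^n$ with $(x,x)=T$.

\subsection{Comparison with the singular theta lift}

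\begin{proof}[Proof of Theorem~\ref{theta}(1)]
By \cite[\S7]{FH}, for $\Re s\gg0$ we have $\Gr^B_s(m)=\sum_x\phi^B_s(x)$, where $\phi^B_s(x)$ is a multiple of the secondary spherical form of \cite{OT09}. It is invariant under the stabilizer of $x$, and it decays away from $\D(x)$. Outside $\D(x)$ it is annihilated by $\Delta+\lambda$, where
\[
\lambda=c\,(s-s_0)(s+s_0-1),\qquad s_0=(p+q)/2,
\]
and $c>0$ depends on the scale of the metric.

At distance $d$ from $\D(x)$, its leading term is a multiple of $d^{2-2q}\Lambda(\mathrm{vol}^\perp)$. Here $\mathrm{vol}^\perp$ is the volume form of the normal space, and $\log d$ replaces $d^{2-2q}$ if $q=1$. The standard parametrix shows that $\phi_\lambda(\D(x))$ has a non-zero leading term of the same shape.

So for a suitable scalar $C(s)$, the difference $\phi=\phi^B_s(x)-C(s)\phi_\lambda(\D(x))$ is $o(d^{2-2q})$, respectively $o(|\log d|)$. Such a singularity is removable. Thus $\phi$ is a bounded smooth form on $\D$ with $e^{-t\Delta}\phi=e^{\lambda t}\phi$. For $\Re\lambda\gg0$, the bound \eqref{gauss} forces $\phi=0$. We sum over $x$ and continue analytically.
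\end{proof}

\subsection{The Kudla--Millson form in higher genus}

For $x\in V^n$, put
\[
\varphi^0(x)=e^{\pi\tr(x,x)}\varphi_{KM}(x_1)\wedge\dots\wedge\varphi_{KM}(x_n).
\]
We use the following properties \cite{KM90,GS}.
\begin{itemize}
\item The wedge product has scalar weight $p+q$ for the Weil representation of $\Ug(n,n)$. In particular, $\varphi^0(xb)$ depends only on $bb^*$.
\item The coefficients of $\varphi^0(x)$ at $z$ are polynomials of degree $2nq$ in $x$ times $e^{2\pi\tr(x_z,x_z)}$, where $x_z$ is the projection of $x$ to $z$.
\item The invariant form $\varphi^0(0)$ is non-zero, since $n\leq p$.
\item With $\varphi_{KM}$ normalized as a Thom form, $\varphi^0(Rx)\to\delta_{\D(x)}$ as $R\to\infty$ whenever $(x,x)>0$.
\end{itemize}
The second property, and the invariance under the stabilizer of $x$, show that the mass of $\varphi^0(Rx)$ on a unit ball is bounded uniformly in the ball and in $R\geq1$.

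Let $\Omega$ be the cone of positive definite Hermitian $n\times n$ matrices, with the metric $\tr(v^{-1}dv\,v^{-1}dv)$. For $\tau$ with imaginary part $v\in\Omega$, the theta series is $\sum_T\theta_T(v)e^{\pi i\tr T\tau}$, where
\[
\theta_T(v)=\sum_{x\in h+L^n,\ (x,x)=T}\varphi^0(xv^{1/2}).
\]
Let $\nabla^2$ be the Laplace--Beltrami operator of $\Omega$, and put
\[
\mathcal A=\nabla^2+\nabla\log\bigl(\det(v)^{p+q-n}e^{-2\pi\tr Tv}\bigr).
\]

\begin{lemma}\label{casimir}
For a suitable scale of the metric on $\D$, and $(x,x)=T$, the form $F(v)=\varphi^0(xv^{1/2})$ satisfies $\Delta F=-\mathcal AF$.
\end{lemma}

\begin{proof}
In the Weil representation, the Casimir elements of $\Ug(p,q)$ and $\Ug(n,n)$ agree up to an additive constant \cite{Ho}. On functions of weight $p+q$ on the Hermitian half-space, the second is a negative multiple of $\bar\partial^*\bar\partial$, plus a constant. On functions $F(v)e^{\pi i\tr T\tau}$, the quadratic form of $\bar\partial^*\bar\partial$ is a positive multiple of
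\[
\int_\Omega|\nabla F|^2\det(v)^{p+q-n}e^{-2\pi\tr Tv}\,d\mathrm{vol}.
\]
This is the quadratic form of $-\mathcal A$. The additive constant is independent of $x$, and evaluation at $x=0$ shows that it vanishes.
\end{proof}

Any other scale only changes the time parameter below. The diffusion in the next proof is a matrix exponential functional of Brownian motion, of the kind studied by Rider and Valk\'o \cite{RV}.

\begin{proof}[Proof of Theorem~\ref{theta}(2)]
Assume first that $2\pi T=1$, and use the variable $y=v^{-1}$. Let $X_i$ be an orthonormal basis of the Hermitian matrices, and let $X_i^\#$ be the vector field $\frac12(X_iy+yX_i)$. On functions invariant under conjugation by $\Ug(n)$, the compact part of the Casimir element of $\mathrm{GL}_n(\C)$ acts trivially. On such functions, therefore, $\mathcal A$ is the sum of $\sum_i(X_i^\#)^2$ and the vector field $1-(p+q-n)y$.

This operator generates the process
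\[
y_t=M_t\Bigl(y_0+\int_0^tM_s^{-1}(M_s^*)^{-1}ds\Bigr)M_t^*,
\]
where $M_t$ solves the Stratonovich equation
\[
dM=\tfrac1{\sqrt2}\,dB\circ M-\tfrac12(p+q-n)M\,dt,\qquad M_0=1,
\]
for a standard Hermitian Brownian motion $B$. Take $y_0=\eps\cdot1$ with $\eps>0$. The law of $y_t$ is then invariant under conjugation, so we may average $F$ over $\Ug(n)$ before taking expectations. All moments of $\sup_{s\leq t}\|M_s^{\pm1}\|$ are finite. It\^o's formula, Lemma~\ref{casimir} and uniqueness for the heat equation give
\[
e^{-t\Delta}\varphi^0(\eps^{-1/2}x)=\mathbb E\,\varphi^0(xy_t^{-1/2}).
\]

Now fix $t>0$ and let $\eps\to0$. The left side tends to $e^{-t\Delta}\delta_{\D(x)}$, by the uniform mass bound. On the right, $y_t$ decreases to the process started at $y_0=0$. For that process, $\|y_t^{\pm1}\|$ has finite moments of all orders. Moreover, the sum of $|\varphi^0(xv^{1/2})|$ over the lattice vectors with $(x,x)=T$ is bounded by a polynomial in $\|v\|$ and $\|v^{-1}\|$, locally uniformly on $\D$. By dominated convergence we may pass to the limit and sum over $x$. We obtain
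\[
e^{-t\Delta}\delta_{Z(T)}=\int_\Omega\theta_T(v)\,d\mu_{T,t}(v),
\]
where $\mu_{T,t}$ is the law of $y_t^{-1}$ for $y_0=0$.

For general $T$, replace $x$ by $x(2\pi T)^{-1/2}$. The same identity then holds with $\mu_{T,t}$ the law of $(2\pi T)^{-1/2}y_t^{-1}(2\pi T)^{-1/2}$. Both formulas now follow from \eqref{def} and Theorem~\ref{key}.
\end{proof}

\end{document}
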